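\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{\ell k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\s}{\bm s}
\newcommand{\e}{\bm e}
\newcommand{\m}{\bm m}
\newcommand{\bt}{\bm t}
\newcommand{\bu}{\bm u}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Twisting circles and fibered exteriors of $L$-space links}
\author{Claude}
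\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$L$-space knots are fibered, and it is not known whether the exterior of every non-split $L$-space link fibers over the circle. We prove that it does whenever deleting one component leaves an unlink, with no restriction on the number of components or on the linking numbers. We also prove it for all three-component links with at most one knotted component. The main step shows that, in a non-split $L$-space link, a null-homologous twisting circle always raises the genus of the component it encircles.
\end{abstract}

\section{Introduction}

Ghiggini and Ni proved that $L$-space knots are fibered \cite{Ghiggini,Ni07}. An $L$-space link, that is, a link all of whose large surgeries are $L$-spaces, need not bound a fiber surface \cite{LiuY}. Cavallo and B.~Liu \cite{CL} gave a condition on the $H$-function under which it does.

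The $L$-space condition does not depend on orientations, so it is natural to ask only that the exterior $X$ of the link fiber over the circle in some cohomology class. Y.~Liu proved this for prime, Floer thin $L$-space links with two components \cite{LiuY}. Agol proved it for non-split alternating chainmail links, and observed that it holds for the examples in the literature \cite{Agol}. This leads to the question studied here: \emph{does the exterior of every non-split $L$-space link fiber over the circle?}

The difficulty lies in vanishing linking numbers. Join two components of a link $\cL=L_1\cup\dots\cup L_n$ by an edge if their linking number is non-zero, and call the connected components of this graph the \emph{blocks} of $\cL$. For one or two blocks, the $H$-function leads fairly directly to a fibered class. For three or more it does not, and our results concern mainly this range.

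We call $L_j$ a \emph{twisting circle of $L_1$} if $\lk(L_1,L_j)=0$ and $L_j$ bounds a disk whose interior meets $\cL$ only in $L_1$. The disk may meet $L_1$ any number of times. Every twisting circle is a block by itself.

\begin{theorem}\label{thm:main}
Let $\cL$ be a non-split $L$-space link. Suppose that at most two blocks remain when the twisting circles of $L_1$ are deleted. Then the exterior of $\cL$ fibers over the circle.
\end{theorem}

\begin{corollary}\label{cor:unlink}
If a non-split $L$-space link becomes an unlink when one of its components is deleted, then its exterior fibers over the circle.
\end{corollary}

For three components we can also treat links that have no twisting circles.

\begin{theorem}\label{thm:three}
The exterior of a non-split three-component $L$-space link with at most one knotted component fibers over the circle.
\end{theorem}

Both theorems rest on a statement about genus. When $L_1$ has linking number zero with every other component, let $g(L_1;\cL)$ be the least genus of a Seifert surface for $L_1$ that is disjoint from the rest of $\cL$.

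\begin{theorem}\label{thm:genus}
Let $\cL$ be a non-split $L$-space link in which $L_1$ has linking number zero with every other component. Then $g(L_1;\cL)>g(L_1;\cL\setminus c)$ for every twisting circle $c$ of $L_1$.
\end{theorem}

This has a consequence that only involves knots.

\begin{corollary}\label{cor:knots}
Let $K\cup c_1\cup\dots\cup c_k$ be a non-split link in which the $c_i$ form an unlink and $\lk(K,c_i)=0$. For $I\subset\{1,\dots,k\}$, let $K_I$ be the image of $K$ under $+1$-surgery on the $c_i$ with $i\in I$. If all the $K_I$ are $L$-space knots, then $g(K_{\{1,\dots,k\}})>g(K_I)$ for every proper subset $I$.
\end{corollary}

In particular, two $L$-space knots related by a non-nugatory crossing change have different genera. For torus knots this can be read from the classification of Feller and Park \cite{FP}.

\begin{example}
Let $K$ be the closure of a $2$-braid with $k$ negative and $k+1$ positive crossings, and place a crossing circle $c_i$ at each negative crossing. Then $K_I=T_{2,2|I|+1}$. The link $K\cup c_1\cup\dots\cup c_k$ is non-split, and it is an $L$-space link by Theorem \ref{thm:liu}. It has $k+1$ blocks, and Corollary \ref{cor:unlink} applies to it.
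\end{example}

\begin{remark}
One cannot expect every face of the Thurston norm ball to be fibered. The mirror of $L7a7$ is an $L$-space link whose Alexander polynomial has coefficient $2$ at a vertex of its Newton polytope \cite{LiuY}. We do not answer the question above in general. The first case left open is that of three components with all linking numbers zero, at least two of them knotted.
\end{remark}

We look for a vertex of the link Floer polytope at which $\HFL$ has rank one. The new ingredient is the finer Spin$^c$ grading on the complement of a norm-minimizing surface. If a twisting circle did not raise the genus, the $L$-space condition would force it to be null-homologous in that complement, and then the link would split. The last implication uses Ni's homological action \cite{Ni14} in the way Wang used it to detect split links \cite{Wang}. Theorem \ref{thm:three} also uses Gabai's hierarchies that avoid a torus \cite{Gabai2}, and the relation between the $H$-function and the triple linking number studied in \cite{GLLM}. Related earlier results are B.~Liu's computation of the Thurston norm of two-component $L$-space links \cite{LiuB}, and the fibering of Floer simple manifolds with one boundary torus and first homology $\Z$ \cite{RR}.

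Section \ref{sec:basics} collects what we need from link and sutured Floer homology, and Section \ref{sec:H} does the same for the $H$-function. The results above are proved in Section \ref{sec:proofs}.

\section{Background on link Floer homology}\label{sec:basics}

\subsection{The link Floer complex and its leading terms}

We work over $\F=\Z/2$ and write $[n]=\{1,\dots,n\}$. A Heegaard diagram for an oriented link $\cL\subset S^3$, with basepoints $w_i,z_i$ on $L_i$, gives a finitely generated free complex $C$ over $\F[U_1,V_1,\dots,U_n,V_n]$ \cite{OSlinks}. It has a Maslov grading, and an Alexander grading with values in
\[\HH(\cL)=\bigoplus_i\left(\Z+\tfrac12\lk(L_i,\cL\setminus L_i)\right).\]
The variables $U_i$ and $V_i$ have Alexander degrees $-\e_i$ and $\e_i$, and Maslov degrees $-2$ and $0$. The part $C_{\s}$ in Alexander grading $\s$ is the complex $A^-(\cL,\s)$ of \cite{MO}. The map $V_i\colon C_{\s-\e_i}\to C_{\s}$ is an isomorphism for $s_i\gg0$, and $U_i\colon C_{\s}\to C_{\s-\e_i}$ is one for $s_i\ll0$. The bounds do not depend on the other coordinates.

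For $I\subset[n]$ put
\[C^I=C/(V_i:i\in I),\qquad \widehat C^I=C/(U_i,V_i:i\in I).\]
Thus $HFL^-(\cL,\s)=H_*(C^{[n]}_{\s})$ and $\HFL(\cL,\s)=H_*(\widehat C^{[n]}_{\s})$. For $j\notin I$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow C^I_{\s-\e_j}\xrightarrow{\ V_j\ }C^I_{\s}\longrightarrow C^{I\cup\{j\}}_{\s}\longrightarrow0 .
\end{equation}
We write $\cS^I=\{\s: H_*(C^I_{\s})\neq0\}$. On this set, the coordinates indexed by $I$ are bounded above. Vectors are always compared \emph{lexicographically}.

\begin{lemma}\label{lem:lead}
Let $I\subset P=\{1,\dots,p\}$ and write $\s=(\s_P,\s')$. Suppose that $\s_P\le\m$ for all $\s\in\cS^I$, and put $\bt=\m+\sum_{i\in P\setminus I}\e_i$. Then $C^P_{\s}$ and $\widehat C^P_{\s}$ are acyclic when $\s_P>\bt$, and
\[H_*\big(\widehat C^P_{(\bt,\s')}\big)\cong H_*\big(C^P_{(\bt,\s')}\big)\cong H_{*-|P\setminus I|}\big(C^I_{(\m,\s')}\big),\]
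compatibly with the variables $U_l,V_l$ for $l\notin P$. If $\s_P=\m$ for some $\s\in\cS^I$, then $\bt$ is the largest value of $\s_P$ on the support of $\HFL(\cL)$.
\end{lemma}

\begin{proof}
Let $j\in P\setminus I$. By \eqref{eq:ses}, the complex $C^{I\cup\{j\}}_{\s}$ is acyclic when $\s_P>\m+\e_j$, and the connecting map is an isomorphism when $\s_P=\m+\e_j$. Repeating this gives the claims about $C^P$. Next we divide by the $U_i$ with $i\in P$, one at a time. The kernel of each quotient map in grading $\s$ is a copy of the previous complex in grading $\s+\e_i$, which is acyclic when $\s_P\geq\bt$.

For the last claim, fix $\s_P$. The corresponding part of $\widehat C^P$ is a finitely generated, graded, free complex over the remaining variables. By Nakayama's lemma, it is acyclic if and only if its reduction modulo these variables is acyclic.
\end{proof}

\subsection{The homological action}

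Choose a path from $w_1$ to $w_j$ on the Heegaard surface. Weighting each holomorphic disk by the intersection number of its $\alpha$-boundary with this path defines a module map $A_j\colon C\to C$. It preserves the Alexander grading and satisfies
\begin{equation}\label{eq:A}
\partial A_j+A_j\partial=U_1V_1+U_jV_j;
\end{equation}
see \cite{Zemke,BLZ}. So $A_j$ is a chain map on $C^I$ when $1,j\in I$, and in that case it commutes with the isomorphisms of Lemma \ref{lem:lead}. On $\HFL(\cL)$ it is Ni's action of an arc from $L_1$ to $L_j$, and it has square zero \cite{Ni14}.

\begin{lemma}\label{lem:free}
Let $1\in I$ and $j\notin I$. Suppose that $U_j\colon H_*(C^I_{\s})\to H_*(C^I_{\s-\e_j})$ is an isomorphism of finite-dimensional spaces. Then the rank of $A_j$ on $H_*(C^{I\cup\{j\}}_{\s})$ is at least half the dimension of that space.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $V_jU_j$ is null-homotopic on $C^I$, so $V_j$ vanishes on $H_*(C^I_{\s-\e_j})$. Hence \eqref{eq:ses} gives
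\[0\to H_*(C^I_{\s})\xrightarrow{\ \pi\ }H_*(C^{I\cup\{j\}}_{\s})\xrightarrow{\ \delta\ }H_*(C^I_{\s-\e_j})\to0.\]
A cycle $z\in C^I_{\s}$ satisfies $\partial A_jz=V_j(U_jz)$. Therefore $\delta A_j\pi=U_j$, which is an isomorphism.
\end{proof}

\subsection{Sutured manifolds}

We give each boundary torus of a link exterior two meridional sutures, so that its sutured Floer homology $SFH$ is $\HFL$ \cite{Ju06}. A decomposition along a nice surface, for instance a groomed surface without closed components, exhibits $SFH$ of the new manifold as a summand of $SFH$ of the old one. This is compatible with Spin$^c$ structures and with relative mod $2$ gradings \cite{Ju08,Ju10}. The Euler characteristic of $SFH(Z)$, graded by Spin$^c$ structures, is the torsion of $(Z,R_-)$. In particular, the total Euler characteristic is $\pm|H_1(Z,R_-)|$, read as zero if this group is infinite \cite{FJR}.

Let $J$ be a link with null-homologous components in a rational homology sphere $Y$. Let $\varphi$ be an integral cohomology class on its exterior such that, for each component, either $\varphi(\mu_i)>0$ or $\varphi$ vanishes on the whole boundary torus. We view $\varphi$ as the function $\s\mapsto\sum\varphi(\mu_i)s_i$. We consider surfaces $S$ dual to $\varphi$ that have no closed components and whose boundary is coherently oriented on each torus. Such a surface misses the tori on which $\varphi$ vanishes.

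\begin{theorem}[{\cite[Theorem 1.3 and Lemma 3.10]{Ju08}, \cite[Proposition 4.12]{Ju10}}]\label{thm:juhasz}
Let $Z$ be the sutured manifold obtained by cutting the exterior of $J$ along a suitably oriented $S$, and assume that $Z$ is balanced. Then $SFH(Z)$ is the part of $\HFL(Y,J)$ in the gradings $\s$ with
\[\varphi(\s)=\tfrac12\Big(\sum\varphi(\mu_i)-\chi(S)\Big).\]
If the exterior is irreducible and $S$ is incompressible and norm-minimizing, then $Z$ is taut and balanced, and this number is the maximum of $\varphi$ on the support of $\HFL(Y,J)$.
\end{theorem}

\begin{proposition}\label{prop:vertex}
Let $\cL\subset S^3$ be non-split, and let $\bt$ be the largest point in the support of $\HFL(\cL)$.
\begin{enumerate}[a)]
\item If $\HFL(\cL,\bt)\cong\F$, then the exterior of $\cL$ fibers over the circle.
\item The rank of each $A_j$ on $\HFL(\cL,\bt)$ is less than half the dimension of this space.
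\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varphi(\mu_1)\gg\dots\gg\varphi(\mu_n)>0$, so that $\varphi$ is maximal on the support only at $\bt$. Cutting along an incompressible norm-minimizing surface gives a taut $Z$ with $SFH(Z)=\HFL(\cL,\bt)$. If this group has rank one, then $Z$ is a product \cite{Ni07,Ju08}, which proves a).

In any case, $Z$ has a well-groomed hierarchy \cite{Gabai1}, \cite[Theorem 8.2]{Ju08}, and the first decomposition is well-groomed too. By \cite[Theorem 1.1]{Ni14}, the inclusion and the projection associated with each decomposition commute with the homological action. The last manifold is a product and has $SFH\cong\F$. Hence $\HFL(\cL,\bt)$ splits $A_j$-equivariantly as $\F\oplus E$. Since $A_j^2=0$, its rank is at most $\frac12\dim E$.
\end{proof}

We also need hierarchies that avoid a torus. The following is Step 1 in the proof of \cite[Theorem 1.8]{Gabai2}, where the atoroidality hypothesis serves only to recognize $Q$ as $T^2\times[0,1]$; see also \cite[Theorem 4.19]{Sch}.

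\begin{theorem}[Gabai]\label{thm:gabai}
Let $Z$ be a connected, taut, balanced sutured manifold, and let $T\neq\partial Z$ be a torus component of $\partial Z$. There is a finite sequence of taut decompositions, along product disks and groomed surfaces without closed components, all disjoint from $T$, which ends in a union of product pieces and a manifold $Q$. Here $\partial Q=T\cup T'$ for a torus $T'$, and $H_1(T';\Q)\to H_1(Q;\Q)$ is injective.
\end{theorem}

\section{The $H$-function of an $L$-space link}\label{sec:H}

\subsection{Basic properties}

\begin{theorem}[\cite{LiuY}]\label{thm:liu}
A link is an $L$-space link if and only if $H_*(C_{\s})\cong\F[U]$ for all $\s$, where $U$ acts as any of the $U_iV_i$. Sublinks of $L$-space links are $L$-space links. A link with all linking numbers zero is an $L$-space link if, for some positive framing, the surgeries on all its sublinks are $L$-spaces.
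\end{theorem}

From now on $\cL$ is an $L$-space link. The generator of $H_*(C_{\s})$ has Maslov degree $-2H(\s)$, and this defines the $H$-function. We use the following facts \cite{BG,LiuY}:
\begin{enumerate}[(H1)]
\item $H(\s-\e_i)-H(\s)\in\{0,1\}$;
\item for $s_l\gg0$, the value $H(\s)$ is the value of $H_{\cL\setminus L_l}$ at $\big(s_i-\frac12\lk(L_i,L_l)\big)_{i\neq l}$, and we then write $s_l=\infty$;
\item $H(-\s)=H(\s)+\sum s_i$;
\item $H$ is additive under split union, and for the unknot $H(s)=\max(-s,0)$.
\end{enumerate}

\begin{lemma}\label{lem:fold}
Let $s_l\gg0$ and $s'_l\ll0$, and put $s_i'=s_i-\lk(L_i,L_l)$ for $i\neq l$. Then
\[H(\s')=H(\s)-s'_l+\tfrac12\lk(L_l,\cL\setminus L_l).\]
\end{lemma}

\begin{proof}
Apply (H3) to $\cL$ at $\s'$, then (H2) at $-\s'$, then (H3) to $\cL\setminus L_l$, and finally (H2) at $\s$.
\end{proof}

We write $N(\s)=H_*(C^{\{1\}}_{\s})$, and abbreviate $\cS^{\{1\}}$ and $\cS^{\{1,j\}}$ to $\cS^1$ and $\cS^{1j}$.

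\begin{lemma}\label{lem:N}
Let $j\neq1$.
\begin{enumerate}[a)]
\item $N(\s)$ has dimension $H(\s-\e_1)-H(\s)$ and lies in even degree.
\item If $H(\s-\e_j)>H(\s)$, then $V_j\colon N(\s-\e_j)\to N(\s)$ is zero. When both groups are non-zero, $V_j$ is an isomorphism if $H(\s-\e_j)=H(\s)$, and $U_j\colon N(\s)\to N(\s-\e_j)$ is an isomorphism otherwise.
\item The sets $\cS^1$ and $\cS^{1j}$ meet the same lines parallel to $\e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the variables act injectively on $H_*(C)$, because $U_iV_i=U$ does. Put $d=H(\s-\e_i)-H(\s)$. By the gradings, $V_i$ sends the generator of $H_*(C_{\s-\e_i})$ to $U^d$ times the generator of $H_*(C_{\s})$, and $U_i$ acts in the other direction as $U^{1-d}$. This gives a) and b), since $N(\s)$ is the cokernel of $V_1$.

By \eqref{eq:ses}, a line that misses $\cS^1$ also misses $\cS^{1j}$. If a line misses $\cS^{1j}$, then $V_j$ is an isomorphism on $N$ all along it. For $s_j\ll0$ so is $U_j$, and $U_jV_j=0$ on $N$. Hence $N$ vanishes on the line.
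\end{proof}

Let $a_i=a_i(\cL)$ be the largest $s_i$ for which $H(\s-\e_i)\neq H(\s)$ at some $\s$. Then $H$ is independent of $s_i$ in the range $s_i\geq a_i$. If $L_i$ has linking number zero with all other components, then
\begin{equation}\label{eq:genus}
a_i(\cL)=g(L_i;\cL).
\end{equation}
Indeed, by (H4) we may assume that $\cL$ is non-split, and then this follows from Lemma \ref{lem:lead} and Theorem \ref{thm:juhasz}.

\subsection{Large surgeries and the triple linking number}

Suppose that $\cL=J\cup W$, where $J\neq\emptyset$ and all linking numbers between $J$ and $W$ vanish. Let $\Lambda$ be a large framing of $W$. The Spin$^c$ structures on $Y=S^3_\Lambda(W)$ are indexed by the lattice points of a parallelepiped $\mathcal P(\Lambda)$. These parallelepipeds exhaust $\HH(W)$ as $\Lambda$ grows. For $\bu\in\mathcal P(\Lambda)$, the part of link Floer homology that lies over $\bu$ is
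\begin{equation}\label{eq:large}
\HFL(Y,J,\s_J)_{\bu}\cong H_*\big(\widehat C^J_{(\s_J,\bu)}\big),
\end{equation}
compatibly with the absolute mod $2$ gradings. This is the large surgery theorem \cite[Theorem 12.1]{MO}, with the basepoints of $J$ retained. Its proof is unchanged, because the small triangles that give the isomorphism avoid those basepoints.

Now let $\cL$ have three components and all linking numbers zero. Put
\[h(\s)=\sum_{I\subset[3]}(-1)^{|I|}H(\s^I),\]
where $\s^I$ is obtained from $\s$ by replacing the coordinates in $I$ with $\infty$. By (H2) and Lemma \ref{lem:fold}, $h$ has finite support. By \eqref{eq:ses},
\[\sum_{\s}\chi\big(HFL^-(\cL,\s)\big)\,x^{\s}=(x_1-1)(x_2-1)(x_3-1)\sum_{\s}h(\s)\,x^{\s}.\]
The left side is the Conway function of $\cL$, up to a universal normalization \cite{BC}. Hence the support of $h$ is symmetric about the origin, and Cochran's formula for the first coefficient of the Conway polynomial \cite{Cochran} gives
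\begin{equation}\label{eq:milnor}
\sum_{\s}h(\s)=\bar\mu_{123}(\cL)^2\geq0;
\end{equation}
compare \cite{GLLM}. The universal sign can be read from the Borromean rings, for which $h$ equals $1$ at the origin and $0$ elsewhere.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A criterion for fibering}

\begin{proposition}\label{prop:crit}
Let $\cL$ be a non-split $L$-space link. If $\cS^1$ has a largest element, or if $\cS^{1j}$ has one for some $j\neq1$, then the exterior of $\cL$ fibers over the circle.
\end{proposition}

\begin{proof}
Let $\m$ be the largest element of $\cS^I$, where $I=\{1\}$ or $I=\{1,j\}$. By Lemma \ref{lem:lead}, the group at the largest point of the support of $\HFL(\cL)$ is $H_*(C^I_{\m})$. By Lemma \ref{lem:N} it has dimension one, unless $I=\{1,j\}$ and $U_j\colon N(\m)\to N(\m-\e_j)$ is an isomorphism of non-zero groups. That case is excluded by Lemma \ref{lem:free} and Proposition \ref{prop:vertex} b). Now apply Proposition \ref{prop:vertex} a).
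\end{proof}

To find a largest element, we maximize one coordinate at a time. The coordinates in $I$ are always bounded above, and linking numbers bound many of the others. We say that $l$ is \emph{linked} if the sequence $\lk(L_1,L_l),\dots,\lk(L_{l-1},L_l)$ has a non-zero term and its first non-zero term is negative. The components of each block can be ordered and oriented so that all but the first are linked. Reorienting changes neither the exterior nor the $L$-space property.

\begin{lemma}\label{lem:linked}
Let $I=\{1\}$ or $I=\{1,j\}$, and let $l\notin I$ be linked. Suppose that $(s_1,\dots,s_{l-1})$ attains a maximum on $\cS^I$. Then $s_l$ is bounded above on the set where this maximum is attained.
\end{lemma}

\begin{proof}
Suppose that $\s$ attains the maximum and has $s_l\gg0$, and let $\s'$ be as in Lemma \ref{lem:fold}. By Lemma \ref{lem:N}, membership in $\cS^I$ depends only on differences of $H$ in the directions in $I$. These differences agree at $\s$ and $\s'$, so $\s'\in\cS^I$. But $(s'_1,\dots,s'_{l-1})>(s_1,\dots,s_{l-1})$, because $l$ is linked.
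\end{proof}

\subsection{Twisting circles}

Let $B=L_1\cup\dots\cup L_p$ be the block of $L_1$, ordered and oriented so that $2,\dots,p$ are linked. By Lemma \ref{lem:linked}, $\s_B=(s_1,\dots,s_p)$ attains a maximum $\m$ on $\cS^1$. Note that $m_1=a_1$.

\begin{theorem}\label{thm:drop}
Let $\cL$ be a non-split $L$-space link, and let $L_j$ be a twisting circle of $L_1$. Then $N(\s)=0$ whenever $\s_B=\m$ and $s_j\gg0$.
\end{theorem}

\begin{proof}
Let $W=\cL\setminus(B\cup L_j)$. Write the coordinates outside $B$ as $(s,\bu)$, where $s=s_j$ and $\bu\in\HH(W)$. Put
\[G(s,\bu)=\dim N(\m,s,\bu),\qquad \bt=\m+\e_2+\dots+\e_p.\]

\emph{Step 1: monotonicity.} Since $m_1=a_1$, the value $H(\m,s,\bu)$ is a value of $H_{\cL\setminus L_1}$. In that link $L_j$ is a split unknot. So, by (H4),
\[H(\m,s,\bu)=\kappa(\bu)+\max(-s,0)\]
for some function $\kappa$. Lemma \ref{lem:N} now has the following consequence:
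\begin{equation}\label{eq:arrows}
\parbox{0.82\textwidth}{if $G(s-1,\bu)=G(s,\bu)$, then the map $V_j$ between these two groups is an isomorphism for $s\geq1$, and the map $U_j$ is an isomorphism for $s\leq0$.}
\end{equation}
Moreover, $G(s,\bu)=H(\m-\e_1,s,\bu)-\max(-s,0)-\kappa(\bu)$. By (H1), this is non-decreasing for $s\leq0$ and non-increasing for $s\geq0$. By Lemma \ref{lem:fold}, its limits at $\pm\infty$ agree. Therefore
\begin{equation}\label{eq:mono}
G(s,\bu)\geq G(\infty,\bu)\quad\text{for all }s\text{ and }\bu.
\end{equation}
Suppose, for a contradiction, that $G(\infty,\bu_0)=1$ for some $\bu_0$. Then $G(s,\bu_0)=1$ for all $s$.

\emph{Step 2: three sutured manifolds.} Choose $\varphi$ with $\varphi(\mu_1)\gg\dots\gg\varphi(\mu_p)>0$ that vanishes on the other meridians. We choose it so that it induces the lexicographic order on the finitely many gradings $\s_B$ of generators of $C(\cL)$ and $C(\cL\setminus L_j)$. Since $B$ is a block, $\varphi$ vanishes on the boundary tori of $L_j$ and $W$. Let $S$ be an incompressible norm-minimizing surface dual to $\varphi$ in the exterior of $\cL$, disjoint from these tori. By Lemma \ref{lem:lead} and Theorem \ref{thm:juhasz},
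\[\tfrac12\Big(\sum\varphi(\mu_i)-\chi(S)\Big)=\varphi(\bt).\]

Take a large framing $\Lambda$ of $W$ with $\bu_0\in\mathcal P(\Lambda)$, and let $Y=S^3_\Lambda(W)$. Let $Z^\circ$ be the exterior of $B\cup L_j$ in $Y$, cut along $S$. Let $Z$ and $Z_q$ be obtained from $Z^\circ$ by filling the torus of $L_j$ with slopes $\infty$ and $q$, where $q\gg0$.

We compute their Floer homology by Theorem \ref{thm:juhasz}, Equation \eqref{eq:large} and Lemma \ref{lem:lead}. The part of $SFH(Z)$ over $\bu\in\mathcal P(\Lambda)$ has dimension $G(\infty,\bu)$. The part of $SFH(Z_q)$ over $(s,\bu)$ has dimension $G(s,\bu)$, where $s$ runs through $q$ consecutive integers centered near $0$. Each of these two groups is concentrated in a single mod $2$ degree.

The part of $SFH(Z^\circ)$ over $\bu_0$ is the homology of $\bigoplus_s\widehat C^B_{(\bt,s,\bu_0)}$ modulo $U_j$ and $V_j$. Before dividing, the homology is $N(\m,s,\bu_0)\cong\F$ for every $s$. By \eqref{eq:arrows}, the quotient has no homology for $s\geq1$, as one sees by dividing first by $V_j$. It has none for $s\leq-1$, as one sees by dividing first by $U_j$. For $s=0$, its homology is that of the cone of the zero map $V_j\colon N(\m,-1,\bu_0)\to N(\m,0,\bu_0)$. So the part of $SFH(Z^\circ)$ over $\bu_0$ has dimension $2$.

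\emph{Step 3: $L_j$ is null-homologous in $Z$.} In a Heegaard diagram for $Z^\circ$, the two sutures on the torus of $L_j$ give basepoints $w$ and $z$. Allowing disks to cross one of them gives a spectral sequence from $SFH(Z^\circ)$ to $SFH(Z)\otimes\F^2$. The two choices assign to each relative Spin$^c$ structure $\mathfrak r$ of $Z^\circ$ two structures $\mathfrak r_w$ and $\mathfrak r_z$ on $Z$. Their difference is $\pm\mathrm{PD}[L_j]\in H^2(Z,\partial Z)$; see \cite[Section 3]{OSlinks}.

Since $L_j$ is null-homologous in $Y$, both spectral sequences split along $\mathrm{Spin}^c(Y)$ in the same way. Over $\bu_0$, each begins and ends in dimension $2$, so neither has a differential. Choose $\mathfrak r$ over $\bu_0$ with $SFH(Z^\circ,\mathfrak r)\neq0$. Then $SFH(Z)$ is non-zero at both $\mathfrak r_w$ and $\mathfrak r_z$. But its part over $\bu_0$ is one-dimensional. Hence $\mathfrak r_w=\mathfrak r_z$, and $[L_j]=0$ in $H_1(Z)$.

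\emph{Step 4: $G$ is independent of $s$.} By Step 3, the longitude $\lambda_j$ is a multiple of $\mu_j$ in $H_1(Z^\circ)$. In the homology of the exterior of $B\cup L_j$ in $Y$, the class $\lambda_j$ is zero and $\mu_j$ has infinite order. So the multiple is zero, and $\lambda_j$ bounds a surface in $Z^\circ$.

Write $R_-=R_-(Z)$. Intersection with this surface gives a splitting $H_1(Z^\circ,R_-)\cong\Z\mu_j\oplus H_1(Z,R_-)$. It follows that
\[|H_1(Z_q,R_-)|=q\,|H_1(Z,R_-)|.\]
These orders are the absolute values of the Euler characteristics of $SFH(Z_q)$ and $SFH(Z)$. By Step 2 they equal the dimensions, so
\[\sum_{\bu\in\mathcal P(\Lambda)}\ \sum_s\big(G(s,\bu)-G(\infty,\bu)\big)=0.\]
By \eqref{eq:mono}, every term vanishes. Since $\Lambda$ and $q$ can be taken arbitrarily large, $G$ is independent of $s$.

\emph{Step 5: the contradiction.} Let $I=[n]\setminus\{j\}$, and consider gradings $\s$ with $\s_B=\bt$. By Step 4, the hypothesis in \eqref{eq:arrows} always holds. We pass from $C^{\{1\}}$ to $C^B$ by Lemma \ref{lem:lead}, and from $C^B$ to $C^I$ by \eqref{eq:ses} and the five lemma. This shows that, between $H_*(C^I_{\s-\e_j})$ and $H_*(C^I_{\s})$, the map $V_j$ is an isomorphism for $s_j\geq1$ and the map $U_j$ is one for $s_j\leq0$.

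Let $\bt^*$ be the largest element of $\cS^{[n]}$. By Lemma \ref{lem:lead}, it is the largest point in the support of $\HFL(\cL)$, it satisfies $\bt^*_B=\bt$, and $\HFL(\cL,\bt^*)\cong H_*(C^{[n]}_{\bt^*})$. This group is non-zero, so $t^*_j\leq0$. Lemma \ref{lem:free} now contradicts Proposition \ref{prop:vertex} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
List the block $B$ first, then the twisting circles of $L_1$, and then the remaining block if there is one. Arrange that all components but the first of each block are linked. Let $I=\{1\}$ if there is no remaining block, and let $I=\{1,j\}$ if that block starts with $L_j$.

We maximize the coordinates on $\cS^I$ in order. By Lemma \ref{lem:N} c), the maximum of $\s_B$ is $\m$. On that level, the coordinates of the twisting circles are bounded above by Theorem \ref{thm:drop}. The coordinate $s_j$ is bounded above because $j\in I$, and the later ones are bounded by Lemma \ref{lem:linked}. So $\cS^I$ has a largest element, and Proposition \ref{prop:crit} applies.
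\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unlink}]
If $\cL\setminus L_1$ is an unlink, then every component outside the block of $L_1$ is a twisting circle of $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Here $B=L_1$ and $\m=a_1(\cL)$. By (H2), Theorem \ref{thm:drop} says that $a_1(\cL\setminus c)<a_1(\cL)$. Now use \eqref{eq:genus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
By Theorem \ref{thm:liu}, $\cL=K\cup c_1\cup\dots\cup c_k$ is an $L$-space link. Let $S$ be a Seifert surface for $K$ of genus $a=g(K;\cL)$ that misses the $c_i$. If $i\notin I$, then $g(K_I)\leq g(K;\cL\setminus c_i)<a$ by Theorem \ref{thm:genus}.

Let $Z_{\bm q}$ be the complement of $S$ after $\bm q$-surgery on the $c_i$. The order of $H_1(Z_{\bm q},R_-)$ is the absolute value of a determinant that is affine in each $q_i$. By Theorem \ref{thm:drop} and Lemma \ref{lem:fold}, the function $\dim N(a,\cdot)$ has finite support. As in Step 2 above, for all large $\bm q$ the order equals $\sum_{\bu}\dim N(a,\bu)$, which is a positive constant. So the determinant is a non-zero constant. For $\bm q=(1,\dots,1)$ it is, up to sign, the determinant of a Seifert matrix of $S$. Hence the Alexander polynomial of $K_{\{1,\dots,k\}}$ has degree $a$, and this knot has genus $a$.
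\end{proof}

\subsection{Links with three components}

We first determine the top row of the $H$-function for a knot with one twisting circle.

\begin{lemma}\label{lem:tip}
Let $K\cup c$ be a non-split $L$-space link, where $c$ is unknotted and $\lk(K,c)=0$. Put $a=a_1$. Then $H(a-1,s)-H(a,s)$ equals $1$ for $s=0$ and $0$ for $s\neq0$.
\end{lemma}

\begin{proof}
Write $N(s)=N(a,s)$. By Theorem \ref{thm:drop} and Step 1 of its proof, $N$ is supported on a finite interval $[-r',r]$ that contains $0$. Suppose that $r\geq1$ or $r'\geq1$.

We claim that each $\HFL(K\cup c,(a,s))$ then has dimension at most one in each mod $2$ degree. By Lemma \ref{lem:lead}, this group is the homology of $\widehat C^{\{1\}}_{(a,\cdot)}$ modulo $U_2$ and $V_2$. By \eqref{eq:arrows}, for $s\geq1$ the cone of $V_2\colon N(s-1)\to N(s)$ is acyclic except at $s=r+1$, where its homology has rank one. This proves the claim for $s\geq1$. If $r\geq1$, it also shows that the group at $s=0$ is the homology of the cone of $V_2\colon N(-1)\to N(0)$, which has at most one generator in each mod $2$ degree. Dividing first by $U_2$ treats $s\leq-1$ in the same way, and also $s=0$ when $r'\geq1$. This proves the claim.

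Let $S$ be a Seifert surface for $K$ of genus $a$ that misses $c$, and let $Z$ be the exterior of the link cut along $S$. Apply Theorem \ref{thm:gabai} to $Z$ and $T=\partial\nu(c)$, and let $Q$ be the resulting piece. Since $Q$ is taut, its second boundary torus $T'$ carries $2k\geq2$ parallel essential sutures. The group $SFH(Q)$ is a graded summand of $\bigoplus_s\HFL(K\cup c,(a,s))$. We grade it by the linking number with $c$, recorded by a variable $x$. By the claim, all coefficients of its Euler characteristic lie in $\{0,\pm1\}$. We now compute this Euler characteristic, writing $\doteq$ for equality up to units.

The torus $T'$ divides $S^3$ into two homology solid tori, $Q'=Q\cup\nu(c)$ and $E$. Let $\ell\subset T'$ be the slope that is null-homologous in $Q'$; it generates $H_1(E)$. Orient $\ell$ so that $w=\lk(\ell,c)\geq0$. Then $\ell=w\mu_c$ in $H_1(Q)$, so $w\neq0$ by Theorem \ref{thm:gabai}.

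The same surfaces decompose $Z\cup\nu(c)$. Hence $SFH(Q')$ is a summand of $\widehat{HFK}(K,a)$, which is zero because $a>g(K)$ by Theorem \ref{thm:genus}. If the sutures represent $b$ times a generator $y$ of $H_1(Q')$, then the torsion of $(Q',R_-)$ is
\[\Delta_{Q'}(y)\,(y^b-1)^k/(y-1).\]
This must vanish, so $b=0$ and the sutures have slope $\ell$.

The exterior of the unknot $c$ is $Q\cup_{T'}E$. Multiplicativity of torsion gives
\[\frac1{x-1}\doteq\tau(Q)\,\frac{\Delta_E(x^w)}{x^w-1}.\]
Here $\tau(Q)$ is a Laurent polynomial, because $b_1(Q)=2$. So $\Delta_E(x^w)$ divides $1+x+\dots+x^{w-1}$. Comparing degrees shows that $\Delta_E\doteq1$, and therefore $\tau(Q)\doteq(x^w-1)/(x-1)$.

Finally, $R_-(Q)$ consists of one annulus with core $\mu_c$ and $k$ annuli with core $\ell$. Thus
\[\chi\big(SFH(Q)\big)\doteq\tau(Q)\,(x-1)\,(x^w-1)^k\doteq(x^w-1)^{k+1}.\]
This polynomial has a coefficient of absolute value $k+1\geq2$, a contradiction.
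\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $L_2$ and $L_3$ be unknotted, and suppose that the exterior does not fiber. By Theorem \ref{thm:main}, all linking numbers vanish. For $i\neq j$, let $a_{i|j}$ be the number $a_i$ computed for the sublink $L_i\cup L_j$. By (H2), $a_{i|j}\leq a_i$.

First we show that $a_{i|j}=a_i$ for all $i\neq j$. Otherwise, renumber the components temporarily so that $a_{1|3}<a_1$. Then $s_2$ is bounded above on the level $s_1=a_1$ of $\cS^1$. By Lemma \ref{lem:N} c), $\cS^{13}$ has a largest element. This contradicts Proposition \ref{prop:crit}.

Next, every two-component sublink is non-split. Indeed, each of them contains an unknotted component $L_i$. If the sublink $L_i\cup L_j$ were split, we would have $a_i=a_{i|j}=0$. By \eqref{eq:genus}, $L_i$ would then bound a disk that misses the rest of $\cL$, and $\cL$ would be split. For the same reason, $a_2,a_3\geq1$. So Lemma \ref{lem:tip} applies whenever the second component of a pair is $L_2$ or $L_3$, and it gives
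\begin{align}
\dim N(a_1,\infty,s)=\dim N(a_1,s,\infty)&=\begin{cases}1&\text{if }s=0,\\0&\text{if }s\neq0,\end{cases}\label{eq:arms}\\
H(\infty,a_2-1,0)-H(\infty,a_2,0)&=1.\label{eq:corner}
\end{align}

We claim that $a_2=1$. On $\cS^{12}$ we have $s_1\leq a_1$ and $s_2\leq a_2$. By \eqref{eq:arms}, $N(a_1,a_2,0)\neq0$. By \eqref{eq:corner} and Lemma \ref{lem:N} b), the map $V_2$ into this group is zero. Hence $(a_1,a_2,0)\in\cS^{12}$. If $a_2\geq2$, then \eqref{eq:arms} shows that $N(a_1,a_2,s_3)$ and $N(a_1,a_2-1,s_3)$ both vanish for $s_3\gg0$. So $\cS^{12}$ has a largest element, which again contradicts Proposition \ref{prop:crit}. Thus $a_2=1$, and by symmetry $a_3=1$.

It follows that $h(\s)=0$ if $s_2\geq1$ or $s_3\geq1$. Since its support is symmetric, $h$ is supported on the line $s_2=s_3=0$. By \eqref{eq:corner} and (H4), the four terms of $h(s,0,0)$ with first coordinate $\infty$ add up to $-1$. Therefore
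\[h(s,0,0)=\big[H(s,0,0)-H(s,1,0)\big]-\big[H(s,0,\infty)-H(s,1,\infty)\big]-1.\]
By (H1), both brackets lie in $\{0,1\}$, so $h\leq0$ everywhere. By \eqref{eq:arms} and (H4), the second bracket equals $1$ at $s=a_1-1$, so $h(a_1-1,0,0)<0$. This contradicts \eqref{eq:milnor}.
\end{proof}

\end{document}
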